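\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\rndown}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Absolute values and jump loci]{Absolute values, holomorphic one-forms, and the jump loci of multiplier ideals}
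\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur proved that the cohomology jump loci defined by multiplier ideals are finite unions of products of rational convex polytopes with torsion translates of complex tori. His proof rests on the theorem of Green-Lazarsfeld and Simpson. We give a short proof which does not assume that theorem, and which reproves it along the way. The main step shows that certain twists of a rank one local system over a valued field do not change its Betti numbers. It needs only the K\"ahler identities and the flow of a holomorphic one-form. Kronecker's theorem on roots of unity then produces the tori and the torsion points at once.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Motivation.} The structure theorem of Budur \cite{Bu} describes how the cohomology of an adjoint line bundle, twisted by a multiplier ideal, varies when no positivity is available. The statement belongs to classical complex geometry. Its known proofs do not, since they locate the torsion points by means of transcendental number theory, arithmetic geometry, or Hodge modules. The purpose of this note is to prove the whole theorem from textbook material.

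\medskip

\noindent{\bf Canonical stratifications.} Let $X$ be a nonsingular complex projective variety of dimension $n$, and $D$ a reduced divisor with irreducible components $D_i$, $i\in S$. The singularities of $D$ are arbitrary.

\smallskip

\noindent{\it Notation.} For $\alpha\in\bR^S$ put $\alpha\cdot D=\sum\alpha_iD_i$, and let $\alpha\cdot[D]$ be its class in $H^2(X,\bR)$. Round-down and fractional part are written $\rndown{\cdot}$ and $\{\cdot\}$. The group of line bundles with zero real Chern class is $\Pic^\tau(X)$. As in \cite{Bu}, a polytope may lack some of its faces.

\begin{df}[\cite{Bu}] The group of {\it realizations of boundaries} is
$$\Pic^\tau(X,D)=\{(L,\alpha)\in\Pic(X)\times[0,1)^S : c_1(L)=\alpha\cdot[D]\text{ in }H^2(X,\bR)\},$$
with product $(L,\alpha)(L',\alpha')=(L\otimes L'(-\rndown{\alpha+\alpha'}\cdot D),\{\alpha+\alpha'\})$. Its image in $[0,1)^S$ is denoted by $B(X,D)$. Writing $\cJ$ for the multiplier ideal, set
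$$V^q_i(X,D)=\{(L,\alpha)\in\Pic^\tau(X,D) : h^q(X,\omega_X\otimes L\otimes\cJ(\alpha\cdot D))\ge i\}.$$
\end{df}

\begin{thm}[\cite{Bu}, Theorem 1.3]\label{main}
One can partition $B(X,D)$ into finitely many rational convex polytopes $P$, and choose torsion elements $(L_P,\alpha_P)\in\Pic^\tau(X,D)$ with $\alpha_P\in P$, so that the following holds. For $\cU\subset\Pic^\tau(X)$ write
$$P\times\cU=\{(L_P\otimes M,\alpha) : \alpha\in P,\ M\in\cU\}.$$

(a) For all $q$ and $i$, the locus $V^q_i(X,D)$ is a finite union of sets $P\times\cU$ in which $\cU$ is a torsion translate of a complex subtorus of $\Pic^\tau(X)$.

(b) A nonempty intersection of such sets equals $P\times\cU'$, where $\cU'$ is a torsion translate of a closed complex subgroup. The finitely many components of $\cU'$ are torsion translates of a complex subtorus.
\end{thm}

Part (b) is the assertion of \cite{Bu} on intersections, worded to allow for the fact that subtori can meet in a disconnected group.

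\medskip

\noindent{\bf Twisting local systems.} Let $Y$ be a connected compact K\"ahler manifold and $H=H_1(Y,\bZ)$. For a field $K$ and a character $\chi:H\to K^*$, let $b_m(\chi)$ be the dimension of the $m$-th homology of $Y$ with coefficients in $\chi$. We deduce Theorem \ref{main} from the next statement.

\begin{thm}\label{twist}
Let $K$ be either $\bC$ with its usual absolute value, or a field with a non-archimedean absolute value. Let $\chi,\psi:H\to K^*$ be characters such that $|\psi|=1$, and such that $\psi(\gamma)=1$ whenever $|\chi(\gamma)|=1$. Then $b_m(\chi\psi)=b_m(\chi)$ for all $m$.
\end{thm}

The reason is as follows. The class $\log|\chi|$ is the real part of a holomorphic one-form. Homology is sensitive to a twist of absolute value one only near the zeros of this form, and $\psi$ is trivial there.

Thus each absolute value supplies directions in which $\chi$ can be moved without changing $b_m$. By Kronecker's theorem, these directions together lead from a unitary character to a torsion character. We therefore need no separate proof that the jump loci are linear, and no field of definition for $X$.

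\medskip

{\it Connection with other works.} (a) For $D=0$, Theorem \ref{main} is due to Green-Lazarsfeld \cite{GL1}, \cite{GL2}, who found the subtori, and to Simpson \cite{Si2}, who found the torsion points using the Schneider-Lang theorem. Other proofs use reduction modulo $p$ and Galois theory (Pink-Roessler \cite{PR}), Hodge modules (Schnell \cite{Sc}, and Wang \cite{Wa} for K\"ahler manifolds), or the Galois action on \'etale cohomology (Esnault-Kerz \cite{EK}). None of these tools appears below.

(b) Budur reduces Theorem \ref{main} to Simpson's theorem. He does so through the correspondence between $\Pic^\tau(X,D)$ and unitary local systems on $X-D$, the classification of abelian covers, equivariant resolution, and rational singularities. We keep his polytopes and his choice of $L_P$. The rest of the reduction is replaced by one Kawamata covering and a trace, a device familiar from vanishing theorems.

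(c) Valuations and Kronecker's theorem were applied to the jump locus in degree one by Beauville \cite{Be} and Delzant \cite{De}. Their arguments go through fibrations over curves. Theorem \ref{twist} takes the place of these fibrations in arbitrary degree.

(d) For $K=\bC$, the proof of Theorem \ref{twist} combines the comparison of de Rham and Higgs cohomology (\cite{Si1}, \cite{Ar}) with the Koszul complex of \cite{GL1}. For non-archimedean $K$, the closest earlier result is the global-to-local isomorphism of Kontsevich-Soibelman \cite{KS} in holomorphic Morse-Novikov theory. The localization principle and the use of a generic phase are found there. Flows without homoclinic cycles were used earlier by Farber \cite{Fa}. We need only an equality of dimensions, and prove it by a direct estimate on singular chains. To our knowledge, this estimate and the application to jump loci are new. The semicontinuity argument in section \ref{tori} is a variant of the one in \cite{Ar} and \cite{Si2}.

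\medskip

\noindent{\bf Layout.} Section \ref{basic} lists the standard facts that we use. Theorem \ref{twist} is proved in section \ref{twisting}. Section \ref{tori} obtains torsion translates from it, and section \ref{strat} contains the proof of Theorem \ref{main}.

\section{Basic notions}\label{basic}

\noindent{\bf Multiplier ideals and covers.} If $\mu:Z\to X$ is a log resolution of $(X,D)$ and $\alpha\in[0,1)^S$, then by definition
$$\cJ(\alpha\cdot D)=\mu_*\,\omega_{Z/X}(-\rndown{\mu^*(\alpha\cdot D)}).$$
We use three general results.

\smallskip

{\it Local vanishing} (\cite{La}, Theorem 9.4.1). For rational $\alpha$, the higher direct images under $\mu$ of $\omega_{Z/X}(-\rndown{\mu^*(\alpha\cdot D)})$ are zero.

{\it Kawamata covering} (\cite{La}, Proposition 4.1.12). If $\Delta$ is a $\bQ$-divisor on $Z$ with simple normal crossings support, there is a finite flat cover $\pi:Y\to Z$, with $Y$ a nonsingular variety, such that $\pi^*\Delta$ is integral.

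{\it Semicontinuity.} If $\nu:Y\to X$ is a holomorphic map of compact K\"ahler manifolds and $\cF$ is coherent on $Y$, the sets $\{M\in\Pic^\tau(X): h^q(Y,\cF\otimes\nu^*M)\ge i\}$ are closed and analytic.

\medskip

\noindent{\bf Local systems.} Let $Y$ and $H$ be as in the Introduction, and let $\tY\to Y$ be the covering with group $H$. For $B\subset\tY$, let $C(B)$ be the complex of integral singular chains in $B$, with boundary $\delta$. For $\chi:H\to K^*$, let $C_\chi$ be the quotient of $K\otimes C(\tY)$ by the relations $\gamma\sigma=\chi(\gamma)\sigma$. Then $b_m(\chi)=\dim_KH_m(C_\chi)$. This number is unchanged when $\chi$ is composed with an isomorphism of fields. For $K=\bC$ it is also computed by the de Rham complex of forms $\eta$ on $\tY$ with $\gamma^*\eta=\chi(\gamma)\eta$.

We recall the method of acyclic carriers in the form that we need.

\begin{lem}\label{carrier}
Let $C'\subset C(\tY)$ be an $H$-stable subcomplex. Suppose that each singular simplex $\sigma$ is assigned, equivariantly, a set $B_\sigma\subset\tY$ which contains its image and the sets assigned to its faces. Suppose also that each $C(B_\sigma)/(C'\cap C(B_\sigma))$ is acyclic. Then there is an equivariant operator $h$ of degree one such that $h\sigma\in C(B_\sigma)$ and the chain map $r=1-\delta h-h\delta$ takes values in $C'$.
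\end{lem}

\begin{proof}
We define $h$ by induction on the dimension, on one simplex $\sigma$ from each orbit. We have $\delta(\sigma-h\delta\sigma)=r\delta\sigma\in C'$. So $\sigma-h\delta\sigma$ is congruent modulo $C'$ to the boundary of a chain in $B_\sigma$. Call this chain $h\sigma$.
\end{proof}

\noindent{\bf Hodge theory.} Holomorphic one-forms on $Y$ are closed, and their real parts represent all of $H^1(Y,\bR)$. A unitary character $\chi$ defines a flat line bundle $M$, whose sections are the functions $s$ on $\tY$ with $\gamma^*s=\chi(\gamma)s$. This identifies the compact Lie groups $\Hom(H,S^1)$ and $\Pic^\tau(Y)$, and we write $b_m(M)=b_m(\chi)$. The Hodge decomposition gives
\begin{equation}\label{hodge}
b_m(M)=\sum_{p+q=m}h^q(Y,\Omega_Y^p\otimes M).
\end{equation}
Let $\cA(M)$ be the space of smooth $M$-valued forms. By the K\"ahler identities, $\bar\partial$ preserves the decomposition $\cA(M)=\ker\partial\oplus\operatorname{im}\partial^*$, and the harmonic forms lie in $\ker\partial$. Hence
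\begin{equation}\label{ddbar}
(\ker\partial,\bar\partial)\hookrightarrow(\cA(M),\bar\partial)\quad\text{is a quasi-isomorphism.}
\end{equation}

\medskip

\noindent{\bf Compact groups.} For an element $x$ of a compact abelian Lie group, let $\cT_x$ be the identity component of the closure of $\langle x\rangle$. It is a real torus, and it equals the closure of $\langle x^k\rangle$ for all sufficiently divisible $k>0$. Consequently $\cT_{ax}=\cT_x$ if $a$ is torsion, and a continuous homomorphism $\varphi$ maps $\cT_x$ onto $\cT_{\varphi(x)}$. The coset $x\cT_x$ contains a torsion point, namely $xt^{-1}$ where $t\in\cT_x$ satisfies $t^k=x^k$.

\medskip

\noindent{\bf Absolute values.} Kronecker's theorem says that an algebraic integer whose complex conjugates all have modulus one is a root of unity. We use it as follows.

\begin{lem}\label{kron}
If $z\in\bC^*$ is not a root of unity, there is a field isomorphism $\iota$ from $\bC$ onto $\bC$, or onto some $\overline{\bQ}_p$, with $|\iota z|\ne1$.
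\end{lem}

\begin{proof}
All these fields are algebraically closed, of characteristic zero, and of the cardinality of the continuum. So it suffices to define $\iota$ on $\bQ(z)$. If $z$ is transcendental, send it to a transcendental number of modulus other than one. If $z$ is algebraic but not integral, its minimal polynomial has a root of absolute value $>1$ in some $\overline{\bQ}_p$. If $z$ is an algebraic integer, apply Kronecker's theorem.
\end{proof}

\section{Twisting local systems}\label{twisting}

Let $\chi$ and $\psi$ be as in Theorem \ref{twist}. Choose a holomorphic one-form $\omega$ on $Y$ with $\log|\chi(\gamma)|=\re\int_\gamma\omega$ for all $\gamma\in H$. Let $f$ be a primitive of $\omega$ on $\tY$ and put $u=\re f$. Thus
\begin{equation}\label{u}
e^{u(\gamma y)}=|\chi(\gamma)|\,e^{u(y)}.
\end{equation}

\medskip

\noindent{\bf The zeros of the one-form.} Let $\Sigma\subset Y$ be the zero set of $\omega$, which may be empty or singular. At each $z\in\Sigma$ take the local primitive of $\omega$ that vanishes at $z$. It is constant on the smooth part of each local irreducible component of $\Sigma$, so it vanishes on $\Sigma$ near $z$. These germs therefore form a section of the sheaf $\cO_Y$ over the compact set $\Sigma$, and such a section extends to a neighborhood. We obtain an open set $N\supset\Sigma$ and a holomorphic function $g$ on $N$ with
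$$dg=\omega,\qquad g|_\Sigma=0.$$
On the preimage $\tN\subset\tY$ of $N$, the function $f-g$ is locally constant. In particular it takes only countably many values.

If $\gamma\in H$ preserves a connected component of $\tN$, it follows that $\int_\gamma\omega=0$. Then $|\chi(\gamma)|=1$, and so $\psi(\gamma)=1$. Hence there is a function $\lambda:\tY\to\psi(H)$ such that
\begin{equation}\label{lambda}
\lambda(\gamma y)=\psi(\gamma)^{-1}\lambda(y),\qquad \lambda\text{ is locally constant on }\tN.
\end{equation}
Indeed, set $\lambda=1$ on one member of each orbit of components of $\tN$, and on one member of each orbit of points outside $\tN$, and extend by the first formula. No continuity is required outside $\tN$.

\medskip

\noindent{\bf Proof of Theorem \ref{twist} for the complex case.} The character $\gamma\mapsto\chi(\gamma)\exp(-\int_\gamma\omega)$ is unitary. Let $M$ be its flat line bundle. Multiplication of forms by $e^{f}$ shows that
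$$b_m(\chi)=\dim H^m(\cA(M),\partial+\bar\partial+\omega\wedge).$$
The space $\ker\partial$ is a subcomplex both for this differential and for $\bar\partial+\omega\wedge$, and the two differentials agree on it. Filter by the holomorphic degree. On the graded pieces both inclusions become (\ref{ddbar}), so both are quasi-isomorphisms. Therefore
$$b_m(\chi)=\dim H^m(\cA(M),\bar\partial+\omega\wedge)=\dim{\mathbb H}^m\big(Y,(\Omega_Y^\bullet\otimes M,\omega\wedge)\big).$$
The Koszul complex on the right is exact outside $\Sigma$. Its hypercohomology can thus be computed on $N$. Passing from $\chi$ to $\chi\psi$ leaves $\omega$ unchanged and, by (\ref{lambda}), does not change the isomorphism class of $M|_N$. \ \ $\square$

\medskip

\noindent{\bf A flow.} The next lemma says that $u$ drops by a large amount along a long piece of trajectory, unless the midpoint of that piece is near a zero of $\omega$.

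\begin{lem}\label{flow}
There is a flow $\phi_t$ on $\tY$, commuting with $H$, along which $u$ is nonincreasing and which has the following property. For every $R>0$ there is $T>0$ such that the closed set
$$F_T=\{y\in\tY : u(\phi_{-T}y)-u(\phi_Ty)\le R\}$$
is contained in $\tN$.
\end{lem}

\begin{proof}
By countability we can choose $\theta\in\bC$ with $\re\theta=1$ such that the line $\bR\theta$ contains no nonzero difference of two values of $f-g$. Multiplying the metric dual of $\omega$ by $-\theta$ gives a smooth real vector field $\xi$ on $Y$ with $\omega(\xi)=-\theta|\omega|^2$. Let $\phi_t$ be its flow, lifted to $\tY$. Then
\begin{equation}\label{energy}
f(\phi_ay)-f(\phi_by)=\theta\int_a^b|\omega|^2(\phi_ty)\,dt .
\end{equation}
So $u$ is nonincreasing, and the $H$-invariant closed sets $F_T$ shrink as $T$ grows. Since $Y$ is compact and $N$ is open, it is enough to show that $\bigcap_TF_T\subset\tN$.

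Let $y\in\bigcap_TF_T$. The function $t\mapsto|\omega|^2(\phi_ty)$ has a finite integral $E$ over $\bR$. Its derivative is bounded, so it tends to zero as $t\to\pm\infty$. Hence each end of the trajectory stays in one component of $\tN$, and $g$ tends to zero along it. By (\ref{energy}), $\theta E$ is a difference of two values of $f-g$. The choice of $\theta$ forces $E=0$. So $\omega$ vanishes at $y$, and $y\in\tN$.
\end{proof}

\noindent{\bf Norms on chains.} Assume now that $K$ is non-archimedean. For a singular simplex $\sigma$ of $\tY$, let $u(\sigma)$ be the maximum of $u$ on its image. Define an ultrametric norm on $C_\chi$ by
$$\Big\|\sum a_j\sigma_j\Big\|=\max_j|a_j|\,e^{u(\sigma_j)},$$
where the $\sigma_j$ lie in distinct $H$-orbits. This is well defined by (\ref{u}). The same formula gives a norm on $C_{\chi\psi}$. To bound a linear operator it suffices to bound it on each simplex. Integers have absolute value at most one, so the number of simplices in a chain never affects an estimate.

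\begin{lem}\label{split}
The total homology $\cH$ of $C_\chi$ is finite dimensional. Give it the maximum norm in some basis. There are bounded operators $I:\cH\to C_\chi$ and $\Pi:C_\chi\to\cH$ of degree zero, and $G:C_\chi\to C_\chi$ of degree one, such that $I$ sends each class to a cycle representing it, $\Pi$ sends each cycle to its class, and
$$1-I\Pi=\delta G+G\delta .$$
\end{lem}

\begin{proof}
Triangulate $Y$, order the vertices, and lift the triangulation to $\tY$. Let $C'$ be the simplicial chains, and let $B_\sigma$ be the smallest subcomplex containing the image of $\sigma$. Lemma \ref{carrier} applies because simplicial and singular homology agree (\cite{Ha}, Theorem 2.27). The oscillation of $u$ on the simplices of the triangulation is bounded by a constant $c$, so $u\le u(\sigma)+c$ on $B_\sigma$. Hence $h$ and $r$ induce bounded operators on $C_\chi$. The image of $r$ lies in the finite dimensional subcomplex $C'_\chi$ spanned by $C'$, so $\cH$ is finite dimensional.

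Choose any $I$ as in the statement, and a graded linear map $\Pi_0:C'_\chi\to\cH$ sending cycles to their classes. The chain map $1-I\Pi_0:C'_\chi\to C_\chi$ is zero on homology. As $K$ is a field, it equals $\delta G_0+G_0\delta$ for some $G_0$. The maps $I,\Pi_0,G_0$ are bounded, since their sources are finite dimensional with weighted maximum norms. Take $\Pi=\Pi_0r$ and $G=h+G_0r$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{twist} for the non-archimedean case.} Fix operators $I,\Pi,G$ for $\chi$, and $I',\Pi',G'$ for $\chi\psi$, as in Lemma \ref{split}. Then let $R>0$ be arbitrary, and take $T$ and $F=F_T\subset\tN$ from Lemma \ref{flow}. We use three operators of norm at most one.

\smallskip

{\it Flow.} Let $\Phi$ be the chain map induced by $\phi_T$, on either complex. It is homotopic to the identity.

{\it Subdivision.} Call a simplex {\it small} if it lies in $\tN$ or misses $F$. Apply Lemma \ref{carrier} with $C'$ spanned by the small simplices and $B_\sigma$ the image of $\sigma$. The hypothesis holds by the theorem on small simplices (\cite{Ha}, Proposition 2.21). We get a chain map $\rho$, homotopic to the identity, such that $\rho\sigma$ is an integral combination of small simplices lying in the image of $\sigma$.

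{\it Twist.} Let $\lambda(\sigma)$ be the value of $\lambda$ at the first vertex of $\sigma$. By (\ref{lambda}), the rule $\sigma\mapsto\lambda(\sigma)\sigma$ defines a bijective isometry $\lambda:C_\chi\to C_{\chi\psi}$. It need not be a chain map, but $[\delta,\lambda]=\delta\lambda-\lambda\delta$ kills every simplex lying in $\tN$.

\smallskip

Put
$$\Theta=\Phi\lambda\rho\Phi:C_\chi\to C_{\chi\psi},\qquad
\Theta'=\Phi\lambda^{-1}\rho\Phi:C_{\chi\psi}\to C_\chi,$$
and let $\Psi=\Phi\rho\Phi$ act on $C_\chi$. We claim that
\begin{equation}\label{est}
[\delta,\Theta],\quad[\delta,\Theta'],\quad\Theta'\Theta-\Psi^2\qquad\text{have norm at most }e^{-R}.
\end{equation}

Fix a simplex $\sigma$, and let $\sigma_1$ run through the simplices occurring in $\rho\Phi\sigma$. We have $[\delta,\Theta]=\Phi[\delta,\lambda]\rho\Phi$, so only those $\sigma_1$ that miss $F$ contribute to $[\delta,\Theta]\sigma$. If $y$ is a point of such a $\sigma_1$, then $\phi_{-T}y$ is a point of $\sigma$, and
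$$u(\phi_Ty)<u(\phi_{-T}y)-R\le u(\sigma)-R.$$
This proves the first estimate. The second is proved in the same way.

For the third, note that $(\Theta'\Theta-\Psi^2)\sigma$ is an integral combination of terms
$$\big(\lambda(\sigma_1)\lambda(\sigma_2)^{-1}-1\big)\,\Phi\sigma_2,$$
where $\sigma_2$ occurs in $\rho\Phi^2\sigma_1$. It suffices to show that such a term vanishes if $u(\Phi\sigma_2)\ge u(\sigma)-R$. In that case take a point of $\Phi\sigma_2$ where $u$ is largest, and write it as $\phi_{4T}x$. The points $x$, $\phi_Tx$, $\phi_{3T}x$ lie in $\sigma$, $\sigma_1$, $\sigma_2$ respectively, and
$$u(x)-u(\phi_{4T}x)\le R.$$
Since $u$ is monotone along the flow, $\phi_tx\in F\subset\tN$ for all $t\in[T,3T]$. The small simplices $\sigma_1$ and $\sigma_2$ therefore meet $F$, so they lie in $\tN$. They are also joined by a path in $\tN$. Hence $\lambda(\sigma_1)=\lambda(\sigma_2)$, and (\ref{est}) is proved.

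Now use $I'\Pi'=1-\delta G'-G'\delta$, together with $\delta I=0$, $\Pi\delta=0$ and $\Pi\Psi^2I=1$. This gives
\begin{align*}
(\Pi\Theta'I')(\Pi'\Theta I)-1={}&\Pi(\Theta'\Theta-\Psi^2)I\\
&+\Pi[\delta,\Theta']G'\Theta I-\Pi\Theta'G'[\delta,\Theta]I.
\end{align*}
By (\ref{est}), the right side has norm at most $e^{-R}\|\Pi\|\,\|I\|\max(1,\|G'\|)$. The operators $\Pi,I,G'$ were fixed before $R$, so this is less than one for large $R$. The degree-preserving map $\Pi'\Theta I$ is then injective, and $b_m(\chi)\le b_m(\chi\psi)$. The same argument for the pair $(\chi\psi,\psi^{-1})$ gives the opposite inequality. \ \ $\square$

\section{Torsion translates}\label{tori}

We now let the absolute value vary.

\begin{lem}\label{dense}
Let $\chi:H\to S^1$ be a unitary character. Then $b_m(\chi\psi)=b_m(\chi)$ for all $\psi$ in a dense subgroup of $\cT_\chi$.
\end{lem}

\begin{proof}
For each isomorphism $\iota$ from $\bC$ onto $\bC$ or some $\overline{\bQ}_p$, let
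$$H_\iota=\{\gamma\in H:|\iota\chi(\gamma)|=1\}.$$
Let $\Gamma\subset\Hom(H,S^1)$ be generated by the characters of finite order that are trivial on at least one $H_\iota$. If $\psi$ is such a generator, Theorem \ref{twist} applied to $\iota\chi$ and $\iota\psi$ gives $b_m(\chi\psi)=b_m(\chi)$. Multiplying $\chi$ by a character of finite order changes none of the groups $H_\iota$. So we may iterate, and the equality holds for all $\psi\in\Gamma$.

Characters of finite order separate the points of the finitely generated abelian group $H/H_\iota$. The annihilator of $\Gamma$ in $H$ is therefore $\bigcap_\iota H_\iota$. By Lemma \ref{kron}, this is the group of all $\gamma$ for which $\chi(\gamma)$ is a root of unity. Being finitely generated, it equals $\ker\chi^k$ for all sufficiently divisible $k$. Thus $\Gamma$ and $\langle\chi^k\rangle$ have the same annihilator. By Pontryagin duality they have the same closure, which is $\cT_\chi$.
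\end{proof}

\begin{prop}\label{summand}
Let $\nu:Y\to X$ be a holomorphic map of connected compact K\"ahler manifolds, and $A$ a torsion line bundle on $Y$. Suppose that
$$b_m(A\otimes\nu^*M^{-1})=v(M)+w(M)\qquad\text{for all }M\in\Pic^\tau(X),$$
where $v$ and $w$ are integer-valued and upper semicontinuous. If the set $V=\{M:v(M)\ge i\}$ is analytic, then it is a finite union of torsion translates of complex subtori.
\end{prop}

\begin{proof}
We first show that $M\cT_M\subset V$ for every $M\in V$. The homomorphism $t\mapsto\nu^*t^{-1}$ maps $\cT_M$ onto $\cT_{A\otimes\nu^*M^{-1}}$, and a surjective homomorphism of tori is open. So by Lemma \ref{dense},
$$v(Mt)+w(Mt)=v(M)+w(M)$$
for a dense set of $t\in\cT_M$. For $t$ near the identity we have $v(Mt)\le v(M)$ and $w(Mt)\le w(M)$. If such a $t$ is in the dense set, both inequalities are equalities, and $Mt\in V$. As $V$ is closed, it contains a neighborhood of $M$ in $M\cT_M$. As $V$ is analytic and $M\cT_M$ is a connected real analytic submanifold, $V$ contains all of $M\cT_M$.

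Each $M\cT_M$ is a torsion translate of a real subtorus, so there are only countably many such sets. Let $W$ be one of the finitely many irreducible components of $V$. By Baire's theorem, some $M\cT_M\subset V$ contains a nonempty open subset $O$ of $W$ consisting of smooth points of $V$. The complex submanifold $O$ is open in $V$, hence in $M\cT_M$. So the tangent space of $\cT_M$ is complex, and $\cT_M$ is a complex subtorus. The irreducible analytic sets $W$ and $M\cT_M$ share the open subset $O$, and are therefore equal.
\end{proof}

\begin{rem}
Take $\nu$ to be the identity, $A=\cO_X$, and $v$ one of the terms in (\ref{hodge}). Proposition \ref{summand} then gives the theorem of Green-Lazarsfeld and Simpson, including its extension to compact K\"ahler manifolds in \cite{Wa}.
\end{rem}

\section{Canonical stratifications}\label{strat}

\noindent{\bf Proof of Theorem \ref{main}.} Fix a log resolution $\mu:Z\to X$ of $(X,D)$.

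\medskip

\noindent{\it The polytopes.} On $B(X,D)$ consider the function
$$\alpha\longmapsto\big(\alpha\cdot[D],\ \rndown{\mu^*(\alpha\cdot D)}\big).$$
Both entries range over bounded subsets of lattices, so it takes finitely many values. Let the sets $P$ be its nonempty fibers. Each is cut out of $[0,1)^S$ by finitely many rational linear equations and inequalities, some of them strict. So $P$ is a rational convex polytope, and it contains a rational point $\alpha_P$.

Choose $L$ with $c_1(L)=\alpha_P\cdot[D]$. For a sufficiently divisible $k$, the divisor $k\alpha_P\cdot D$ is integral and $L^k(-k\alpha_P\cdot D)$ lies in $\Pic^0(X)$. This group is divisible. After twisting $L$ by one of its elements we obtain $L_P$ with
\begin{equation}\label{root}
L_P^k\cong\cO_X(k\alpha_P\cdot D).
\end{equation}
This says that $(L_P,\alpha_P)^k$ is the identity of $\Pic^\tau(X,D)$.

The class $\alpha\cdot[D]$ and the ideal $\cJ(\alpha\cdot D)$ are constant on $P$. Hence the part of $V^q_i(X,D)$ lying over $P$ is $P\times\{M:v(M)\ge i\}$, where
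$$v(M)=h^q(X,\omega_X\otimes L_P\otimes M\otimes\cJ(\alpha_P\cdot D)).$$
To prove (a) it remains to check that Proposition \ref{summand} applies to $v$.

\medskip

\noindent{\it The tori.} We may assume $0\le q\le n$. Put $m=n-q$, and
$$\Delta=\{\mu^*(\alpha_P\cdot D)\},\qquad L'=\mu^*L_P\otimes\cO_Z(-\rndown{\mu^*(\alpha_P\cdot D)}).$$
By local vanishing, the projection formula and Serre duality,
$$v(M)=h^q(Z,\omega_Z\otimes L'\otimes\mu^*M)=h^m(Z,L'^{-1}\otimes\mu^*M^{-1}).$$
Take a Kawamata covering $\pi:Y\to Z$ with $\pi^*\Delta$ integral. Let $\nu=\mu\circ\pi$ and $A=\pi^*L'^{-1}\otimes\cO_Y(\pi^*\Delta)$. By (\ref{root}) we have $L'^k\cong\cO_Z(k\Delta)$, so $A^k$ is trivial.

The trace of rational functions maps $\pi_*\cO_Y(\pi^*\Delta)$ into $\cO_Z$. Indeed, the trace of a local section is regular away from $\Delta$. Near a general point of a component $\{z=0\}$ of $\Delta$ with coefficient $\epsilon$, it is $O(|z|^{-\epsilon})$. Since $\epsilon<1$, it has no pole there. Dividing the trace by $\deg\pi$ splits the inclusion of $\cO_Z$, so that
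$$\pi_*\cO_Y(\pi^*\Delta)=\cO_Z\oplus\cE$$
for a vector bundle $\cE$. As $\pi$ is finite, (\ref{hodge}) and the projection formula yield
\begin{align*}
b_m(A\otimes\nu^*M^{-1})=v(M)&+h^m(Z,\cE\otimes L'^{-1}\otimes\mu^*M^{-1})\\
&+\sum_{p>0}h^{m-p}(Y,\Omega_Y^p\otimes A\otimes\nu^*M^{-1}).
\end{align*}
By semicontinuity, every term on the right is upper semicontinuous in $M$, and $\{M:v(M)\ge i\}$ is analytic. Proposition \ref{summand} now gives (a).

\medskip

\noindent{\it Intersections.} Sets lying over different polytopes are disjoint. So consider a family of sets $\cU_j=a_j\cT_j\subset\Pic^\tau(X)$, with $a_j$ torsion and $\cT_j$ a complex subtorus. Let $M$ be any point of their intersection $\cU'$. Then $\cU'=M\cdot\bigcap_j\cT_j$ is a coset of a closed complex subgroup. It has finitely many components, all of them translates of one complex subtorus. Moreover $\cT_M=\cT_{a_j^{-1}M}\subset\cT_j$ for every $j$. The component through $M$ therefore contains $M\cT_M$, and with it a torsion point. This proves (b). \ \ $\square$

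\end{document}
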